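\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{remark*}{Remark}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\YDA}{Y^{\mathrm{DA}}}

\title{The Large Core of College Admission Markets:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bir\'o, Hassidim, Romm, Shorrer, and S\'ov\'ag\'o proved that, in large random
markets with state-funded and self-funded seats, an efficiently computable stable
allocation admits a constant fraction more students than deferred acceptance. This
paper gives a short, self-contained proof of the full theorem. The original argument
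searches the colleges' rankings for students who can play prescribed roles in a local
configuration. No search is needed: any group of the right size can play these roles
if the colleges take turns picking from it. The proof also shows that the gain in
enrollment occurs with probability exponentially close to one.
\end{abstract}

\section{Introduction}

In the classical college admissions problem, every stable matching admits the same
students \citep{roth}. \citet{bhrss}, henceforth BHRSS, show that this fails on a
large scale once a college can admit a student either with or without funding. Their
main theoretical result concerns random markets in which students differ in how much
funding matters to them. Whatever the colleges' rankings, their \emph{preference flip
algorithm} finds a stable allocation whose expected enrollment exceeds that of
student-proposing deferred acceptance (DA) by a constant factor.

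The gain comes from a chain of three students. The first is moved to a self-funded
seat in her own college, the second transfers into the funded seat, and the third, who
was unassigned, fills the resulting vacancy. Such a chain requires several colleges to
rank several students in the right way, and the rankings are arbitrary. The difficulty
is therefore to show that enough groups of students are suitably ranked. The following
example shows why \emph{every} group is.

\begin{example}\label{ex}
There are $n$ colleges, each with one state-funded seat (terms $1$) and one
self-funded seat (terms $0$). Each of $n$ students lists both seats of two random
colleges, in random order. Take any three colleges $c_0,c_1,c_2$ and any six students,
and hold a draft. College $c_0$ picks its favorite of the six, $r$. From the rest,
$c_1$ picks its two favorites, $a$ and then $p$. Next $c_2$ picks $b$ and then $b'$.
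Call the remaining student $w$. Suppose that nobody else lists these colleges, and
that the six lists begin as follows.
\begin{center}\small
\begin{tabular}{cllcc}\hline\hline
Student & Picked by & List begins with & DA & After the flip\\ \hline
$r$  & $c_0$ & $(c_0,1),(c_0,0)$         & $(c_0,1)$ & $(c_0,0)$\\
$a$  & $c_1$ & $(c_1,1),(c_1,0)$         & $(c_1,1)$ & $(c_1,1)$\\
$p$  & $c_1$ & $(c_0,1),(c_1,1),(c_1,0)$ & $(c_1,0)$ & $(c_0,1)$\\
$b$  & $c_2$ & $(c_2,1),(c_2,0)$         & $(c_2,1)$ & $(c_2,1)$\\
$b'$ & $c_2$ & $(c_2,1),(c_2,0)$         & $(c_2,0)$ & $(c_2,0)$\\
$w$  & nobody & $(c_1,1),(c_1,0),(c_2,1),(c_2,0)$ & unassigned & $(c_1,0)$\\
\hline\hline
\end{tabular}
\end{center}
The draft has already settled every comparison that these colleges make during DA, so
the table is correct for all rankings. Its last column is the outcome of DA when the
first two entries of $r$'s list are flipped, and it has one more assigned student.
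There are on the order of $n^3\cdot n^6$ ways to choose the colleges and the students.
The table prescribes eight student--college pairs, so each choice succeeds with
probability of order $n^{-8}$. The expected number of successes is thus of order $n$.
\end{example}

The proof is this example with general quotas and list lengths. One further
observation keeps the configurations apart: each of them is a connected component of
the graph of proposals made during DA. They are therefore disjoint, they can be
flipped simultaneously, and one run of DA reveals all of them.

After a discussion of earlier work, Section~\ref{sec:model} sets out the model,
Section~\ref{sec:large} states the results, and Section~\ref{sec:disc} concludes. The
appendix contains the proofs.

\subsection{Related Literature}

The model, the algorithm, and Theorem~\ref{thm} are due to BHRSS. The theorem is
Theorem~3 in the August 2022 version of their paper, whose numbering I follow, and
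theirs is the only earlier proof of it that I know. From that proof I keep the
three-student chain, the full colleges that shut out $w$, and the plan of counting
configurations in expectation. My estimate of the probability of one configuration is
essentially their Lemma~1, which uses the observation of \citet{im} that a fixed set
of colleges goes unlisted with probability bounded away from zero.

The argument is simpler than theirs in three ways. First, BHRSS define their
configuration by ten conditions, three of which restrict the rankings. They use the
probabilistic method to find many pairs of students outside the top decile of many
colleges, and then count the ways to complete such a pair (their Lemmas~2 and~3). The
draft, which is the familiar serial dictatorship with colleges as the dictators,
replaces these steps with a binomial coefficient. Second, the observation about
connected components replaces four disjointness lemmas and a five-step recognition
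procedure (their Lemmas~4--7). Third, BHRSS obtain stability from a characterization
of all stable allocations and from an auxiliary market without contracts (their
Propositions~1, 2, and~4 and Theorem~1). Here it is checked from the definition. The
proof of Theorem~\ref{thm} invokes no earlier result on matching.

The random market model descends from \citet{im} and \citet{kp}, who find small cores
in markets without contracts. \citet{ry} shows that localized preferences can produce
large cores in such markets. \citet{hrs}, a precursor of BHRSS, find that with several
funding levels the core can be large and stable allocations can differ in size.

\section{A Model of College Admissions with Financial Terms}\label{sec:model}

I use the model of BHRSS, an instance of matching with contracts \citep{hm}. Let $S$
and $C$ be finite sets of students and colleges. A \emph{contract} $(s,c,t)$ admits
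$s$ to $c$ with state funding if $t=1$ and with self funding if $t=0$. An
\emph{allocation} is a set of contracts, and its \emph{cohort} is the set of students
who appear in it. It is \emph{feasible} if no student appears twice. Write $Y_c$ for
the contracts in $Y$ that involve college $c$.

\paragraph{Students' preferences} Student $s$ has a strict order $\succ_s$ on her
contracts and the outside option. Her \emph{list} consists of the contracts she
prefers to the outside option, best first. Its entries are abbreviated to $(c,t)$.

\paragraph{Colleges' preferences} College $c$ has quotas $q_c^0,q_c^1$ and a strict
ranking $\gg_c$ of the students. In the markets covered by the theorem, every student
is acceptable to every college. The college's strict preference $\succ_c$ over
feasible sets of its own contracts satisfies three conditions.
\begin{itemize}
\item[(C1)] A set with more than $q_c^t$ contracts on terms $t$ is worse than the
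empty set.
\item[(C2)] A set within the quotas improves when a student outside its cohort is
given a vacant seat, or is given the seat of a lower-ranked student.
\item[(C3)] If two sets within the quotas have the same cohort, then so does every set
ranked between them.
\end{itemize}

\paragraph{Stability} Let $\Ch_i(Y)$ be agent $i$'s favorite feasible subset of $i$'s
contracts in $Y$. An allocation $Y$ is \emph{individually rational} if every agent
chooses all of that agent's contracts in $Y$. A nonempty set $Z$ of contracts with one
college $c$, disjoint from $Y$, \emph{blocks} $Y$ if $Z\subseteq\Ch_c(Y\cup Z)$ and
$Z\subseteq\bigcup_s\Ch_s(Y\cup Z)$. A \emph{stable} allocation is an individually
rational one that no set blocks.

BHRSS call $Y$ \emph{certainly stable} if it is individually rational, has no blocking
set of the form $\{(s,c,t)\}$, has none of the form $\{(s,c,t),(s',c,1-t)\}$ with
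$(s',c,t)\in Y$ and $(s,c,1-t)\notin Y$, and satisfies the following at every
college $c$.
\begin{itemize}
\item[(CS)] If $(s,c,t)\in Y$ and $s$ prefers $(c,1-t)$ to $(c,t)$, then all
$q_c^{1-t}$ seats on terms $1-t$ are filled by students who also prefer $(c,1-t)$ to
$(c,t)$.
\end{itemize}
Thus a stable allocation that satisfies (CS) is certainly stable by definition.

\paragraph{Comparing allocations} In a move from $Y$ to $Y'$, a student is \emph{newly
assigned} if she has a contract only in $Y'$. She is a \emph{funding loser} if she
stays at her college on terms she likes less, and an \emph{upward transfer} if she
moves from one college to a contract she prefers at another.

\paragraph{Deferred acceptance} In every round of DA \citep{gs}, each student offers
the first contract on her list that has not been rejected, if there is one. Each
college holds its favorite subset of the offers and rejects the rest. After a round
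with no rejections, the held contracts form the outcome $\YDA$. A student makes one
offer at a time, so (C1) and (C2) imply that, for each $t$, college $c$ holds the
$q_c^t$ highest-ranked students who offer terms $t$, or all of them if there are
fewer.

\paragraph{Preference flip algorithm} The algorithm starts from any set $A'$ of pairs
$(s,c)$ such that the two contracts with $c$ are adjacent in $\succ_s$. For each pair,
it places $(c,0)$ just ahead of $(c,1)$ in the list of $s$, and it then runs DA. It
returns the outcome if that is certainly stable under the true preferences. If not, it
shrinks $A'$ and starts again.

\section{Large College Admissions Markets}\label{sec:large}

\subsection{Regular Sequences of Markets}

Fix integers $k,\bar q,\lambda\ge2$. In a \emph{regular sequence of markets with the
substitutes mode of randomization}, market $n$ has $n$ colleges and between $n/\lambda$
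and $\lambda n$ students. All quotas satisfy $1\le q_c^t\le\bar q$, all students are
acceptable, and the colleges' rankings and preferences are otherwise arbitrary and
fixed. For $n>2k$, each student independently draws a uniformly random set of $k$
colleges and lists her $2k$ contracts with them in uniformly random order.

\subsection{Stable Allocations in Large Markets}

\begin{theorem}[BHRSS]\label{thm}
For every regular sequence of markets with the substitutes mode of randomization,
there are stable allocations $Y'_n$ and a constant $\Delta>0$, depending only on $k$,
$\bar q$, and $\lambda$, with the following properties.
\begin{enumerate}
\item $\displaystyle\liminf_{n\to\infty}\ \E|Y'_n|\big/\E|\YDA_n|\ \ge\ 1+\Delta$.
\item In the move from $\YDA_n$ to $Y'_n$, the expected fractions of students who are
newly assigned, funding losers, and upward transfers are each at least $\Delta$ for
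all large $n$.\footnote{BHRSS leave the restriction to large $n$ implicit. It is
necessary: an early market in the sequence may have a single student, and DA gives her
her first choice.}
\item The preference flip algorithm computes $Y'_n$ from the students' lists and the
colleges' quotas and rankings in polynomial time, including the time needed to
choose $A'$.
\end{enumerate}
\end{theorem}

The argument of BHRSS gives a linear gain with probability bounded away from zero. The
construction used here gives more in a few extra lines.

\begin{proposition}\label{prop}
There is $\beta>0$ such that, for all large $n$, the following holds with probability
at least $1-e^{-\beta n}$: each of the three fractions in Theorem~\ref{thm} is at
least $\Delta/2$, and $|Y'_n|\ge(1+\Delta/2)\,|\YDA_n|$.
\end{proposition}

\section{Discussion}\label{sec:disc}

Arbitrary rankings cause no difficulty once the students are chosen before their roles
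are. The rankings decide who plays which role, but they affect neither the number of
candidate configurations nor the probability that a given candidate is realized.

One question that this approach leaves open is \emph{how large the gain really is}. The
constant $\Delta$ is explicit but tiny. As in BHRSS, the proof uses only chains that
are cut off from the rest of the market, so it does not account for the size of the
1.9 percent gain that they find in Hungarian data.

\appendix
\section{Proofs}

\subsection*{Proof of Theorem~\ref{thm}}

\paragraph{The draft} Let $\mathbf c=(c_0,\dots,c_k)$ be any sequence of distinct
colleges, and let $U$ be any set of
\[
N(\mathbf c)=1+q^1_{c_0}+\sum_{j=1}^k\bigl(q^1_{c_j}+q^0_{c_j}\bigr)
\]
students. In the order $c_0,\dots,c_k$, each college picks its highest-ranked students
among those still left in $U$. College $c_0$ picks $q^1_{c_0}$ students, and every
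other $c_j$ picks $q^1_{c_j}+q^0_{c_j}$. Let $r$ be the lowest-ranked pick of $c_0$,
let $p$ be the lowest-ranked pick of $c_1$, and let $w$ be the one student left over.
By construction, \emph{each college ranks its own picks above the picks of later
colleges and above $w$.}

Write $\langle c\rangle$ for the two consecutive list entries $(c,1),(c,0)$.

\begin{definition}\label{def}
The pair $(\mathbf c,U)$ is an \emph{island} if:
\begin{enumerate}
\item[(a)] the list of $w$ is $\langle c_1\rangle,\dots,\langle c_k\rangle$, the list
of $p$ begins with $(c_0,1),\langle c_1\rangle$, and the list of every other student
in $U$ begins with $\langle c_j\rangle$, where $c_j$ is the college that picked her;
\item[(b)] no student outside $U$ lists any of $c_0,\dots,c_k$.
\end{enumerate}
\end{definition}

Let $I$ be the number of islands. Let $A'$ consist of the pair $(r,c_0)$ from each
island; by (a), this is a valid starting set for the preference flip algorithm. Let
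$Y'$ be the outcome of DA after these flips.

\begin{lemma}\label{lem:run}
Distinct islands share no student or college, and all islands can be found in
polynomial time. Moreover, $Y'$ is obtained from $\YDA$ by making, in each island, the
replacement
\[
\{(r,c_0,1),\,(p,c_1,0)\}\ \longrightarrow\ \{(r,c_0,0),\,(p,c_0,1),\,(w,c_1,0)\}.
\]
\end{lemma}

\begin{proof}
Fix an island and run DA on the true lists. By (b), only members of $U$ propose to its
colleges. In round~1, each $c_j$ fills its state-funded seats with its top $q^1_{c_j}$
picks. (These do not include $p$, since $q^0_{c_1}\ge1$.) In round~2, $p$ is rejected
from $(c_1,1)$, while $w$ and the other rejected picks exactly fill the self-funded
seats of $c_1,\dots,c_k$. In round~3, $p$ displaces $w$ from $(c_1,0)$. The colleges
$c_2,\dots,c_k$ are full of their own picks, so they reject all remaining offers
of $w$.

Join each student in the market to the colleges she proposes to in this run. The
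island is a connected component of the resulting graph: no edge leaves it, each pick
is joined to her college, $p$ links $c_0$ to $c_1$, and $w$ links $c_1,\dots,c_k$. The
component determines $(\mathbf c,U)$, because $w$ is its only unassigned student, her
list gives $c_1,\dots,c_k$, and $c_0$ is its remaining college. Hence distinct islands
are disjoint, and they can be found by running DA and checking Definition~\ref{def}
once per component.

Now run DA on the flipped lists. By disjointness, $r$ is the only member of $U$ whose
list has changed. In round~1, $c_0$ holds $r$ in a self-funded seat, and holds $p$ and
its other picks in state-funded seats. At $c_1,\dots,c_k$, rounds~1 and~2 end as
before. Every member of $U$ is then held, with $w$ at $(c_1,0)$, and nothing further
changes in the island. In neither run does a proposal enter or leave an island, so the
two runs agree outside the islands.
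\end{proof}

\begin{lemma}\label{lem:stable}
Under the true preferences, $Y'$ is stable and satisfies \textup{(CS)}.
\end{lemma}

\begin{proof}
The allocation $Y'$ is feasible, respects the quotas, and uses only listed contracts,
so by (C2) it is individually rational. Call a contract \emph{desired} if its student
truly prefers it to her assignment in $Y'$. Every contract in a blocking set is
desired. Fix a college $c$.

\emph{Case 1: $c$ is the college $c_0$ of an island.} Each member of $U$ receives a
contract from the part of her list prescribed in (a), and nobody else lists $c$. So the
only desired contract with $c$ is $(r,c,1)$. The state-funded seats of $c$ are filled
by students who rank them first, and (CS) follows.

A blocking set at $c$ must be $Z=\{(r,c,1)\}$. Then $X=\Ch_c(Y'\cup Z)$ contains
$(r,c,1)$, so it omits $(r,c,0)$, the only self-funded contract available. Thus $X$
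retains at most $q_c^1$ of the $q_c^1+1$ students of $Y'_c$. Since $q_c^0\ge1$, the
missing students can be put in vacant seats, which gives a set $X^+$ with the same
cohort as $Y'_c$. By (C2) and the choice of $X$, we have
$X^+\succ_c X\succ_c Y'_c$, contradicting (C3).

\emph{Case 2: $c$ is any other college.} A student whose list was flipped desires no
contract with $c$. So every desired contract with $c$ was offered and rejected in the
run that produced $Y'$. Seats that reject a student stay filled by students ranked
above her, and therefore
\begin{equation}\tag{$*$}
\text{if $(s,c,t)$ is desired, then $Y'$ contains $q_c^t$ contracts $(s',c,t)$, all
with $s'\gg_c s$.}
\end{equation}
This gives (CS): the desired seats are full, and two students at $c$ who desired each
other's terms would each be ranked above the other.

Suppose that $Z$ blocks at $c$, and take $(s,c,t)\in Z$ with $s$ ranked highest. The
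set $X=\Ch_c(Y'\cup Z)$ contains $(s,c,t)$ and respects the quotas, so by $(*)$ it
omits some $(s',c,t)\in Y'$ with $s'\gg_c s$. By the choice of $s$, student $s'$ has no
contract in $Z$, and hence none in $X$. By (C2), replacing $(s,c,t)$ with $(s',c,t)$
improves $X$ within $Y'\cup Z$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:count}
There is $\gamma=\gamma(k,\bar q,\lambda)>0$ such that $\E[I]\ge\gamma n$ for all
large $n$.
\end{lemma}

\begin{proof}
Put $M=(2k+1)\bar q+1$ and let $n\ge\max\{\lambda M,\,2k(k+1)\}$. Fix $\mathbf c$ and
write $N=N(\mathbf c)\le M$. The number of choices for $U$ is
$\binom{|S|}{N}\ge(|S|/N)^N\ge\bigl(n/(\lambda M)\bigr)^N$.

Fix $U$ as well. The draft depends only on quotas and rankings, so the roles are not
random. A student draws $j\le k$ given colleges with probability at least $n^{-j}$, and
she then orders her contracts in any given way with probability $1/(2k)!$.
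Condition~(a) prescribes $k$ colleges for $w$, two for $p$ (recall that $k\ge2$), and
one for each of the other $N-2$ students. It therefore has probability at least
$((2k)!)^{-N}n^{-N-k}$. Condition~(b) concerns the other students, so it is
independent of~(a). Each of them lists one of $c_0,\dots,c_k$ with probability at most
$k(k+1)/n\le1/2$. Hence (b) has probability at least
$(1-k(k+1)/n)^{\lambda n}\ge e^{-2\lambda k(k+1)}$.

On multiplying these three bounds, the factors $n^N$ and $n^{-N}$ cancel. There are at
least $(n/2)^{k+1}$ sequences $\mathbf c$, so
\[
\E[I]\ \ge\ \Bigl(\frac n2\Bigr)^{k+1}\,
\frac{e^{-2\lambda k(k+1)}}{\bigl(\lambda M\,(2k)!\bigr)^{M}}\;n^{-k}\ =:\ \gamma n.
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Take $Y'_n=Y'$ and $\Delta=\gamma/\lambda$. By Lemma~\ref{lem:stable}, $Y'$ is stable
and certainly stable, so the preference flip algorithm started from $A'$ returns it on
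the first pass. Computing it requires finding the islands (Lemma~\ref{lem:run}) and
running DA once more. Both steps take polynomial time and use only lists, quotas, and
rankings. This proves part~3.

By Lemma~\ref{lem:run}, there are exactly $I$ newly assigned students (the $w$'s), $I$
funding losers (the $r$'s), and $I$ upward transfers (the $p$'s), and
$|Y'|=|\YDA|+I$. For large $n$, Lemma~\ref{lem:count} gives
$\E[I]\ge\gamma n\ge\Delta|S|\ge\Delta\E|\YDA|$. Parts~1 and~2 follow.
\end{proof}

\begin{remark*}
The distribution of the lists enters only in Lemma~\ref{lem:count}. That proof works
whenever the lists are independent and there are constants $a,b>0$ such that, for every
student, each opening in (a) that names $j$ colleges has probability at least
$an^{-j}$ and each college is listed with probability at most $b/n$. No opening in (a)
puts a self-funded contract ahead of the state-funded contract with the same college.
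So the proof also covers the variant, noted by BHRSS, in which every student prefers
to be funded.
\end{remark*}

\subsection*{Proof of Proposition~\ref{prop}}

\begin{proof}
The bounded differences inequality \citep{mcd} states that if $f$ is a function of $m$
independent random variables, and changing any one of them changes $f$ by at most $d$,
then $\Pr[f\le\E f-x]\le\exp\bigl(-2x^2/(md^2)\bigr)$ for all $x>0$.

A change in one student's list can destroy only the island that contains her and the
islands that contain a college on her new list. By disjointness there are at most $k+1$
of these. The same holds for the reverse change, so $I$ changes by at most $k+1$. With
$m\le\lambda n$ and $x=\gamma n/2$, Lemma~\ref{lem:count} gives
\[
\Pr\bigl[I\le\gamma n/2\bigr]\le e^{-\beta n},
\qquad\beta=\frac{\gamma^2}{2\lambda(k+1)^2}.
\]
Outside this event $I\ge\Delta|S|/2$, and the claims follow from Lemma~\ref{lem:run}.
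\end{proof}

\end{document}
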